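# Magnetic Lifshitz Tails for Constant Fields of Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading low-energy asymptotics, with exact constants, of the integrated density of states for a repulsive Poisson potential and an arbitrary non-zero constant magnetic field in $\mathbb R^d$. The single-site potential may decay algebraically with any integrable exponent, like a Gaussian, or faster. For algebraic decay with exponent $\alpha$ this removes the full-rank hypothesis from a theorem of Broderix, Hundertmark, Kirsch and Leschke, and exhibits a non-classical tail for degenerate fields when $\alpha>d+2$. In three dimensions we prove two conjectures of Leschke and Warzel. In particular, compactly supported impurities of concentration $\varrho$ give $\ln N(B/2+\lambda)\sim-(2\pi^2\varrho/B)\,|\ln\lambda|/\sqrt{2\lambda}$.

**Key words:** Poisson potentials, degenerate magnetic fields, Lifshitz tails

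## 1 Introduction

A quantum particle among randomly placed impurities is described by the operator
$$H(V_\omega)=\tfrac12(i\nabla+\mathbf A)^2+V_\omega,\qquad V_\omega(x)=\sum_p U(x-p),\tag{1.1}$$
on $L^2(\mathbb R^d)$. Here $p$ runs through a Poisson process, $U\ge0$, and $\mathbf A$ generates a constant magnetic field. The decay of the integrated density of states $N$ at the bottom of the spectrum is called the Lifshitz tail. See [PF, LMW] for background. Without a field, the tail is classical if $U$ decays like $|x|^{-\alpha}$ with $\alpha<d+2$ [P], and of quantum nature for faster decay [DV].

Broderix, Hundertmark, Kirsch and Leschke [BHKL] proved that in the plane a non-zero field makes the tail classical for every $\alpha$. They also stated the extension to fields of full rank in even dimensions. The planar theory was completed by Erdős [E1, E2] and by Hupfer, Leschke and Warzel [HLW], who treated the faster decays.

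In three dimensions the field never has full rank, and less is known. The tail is classical for $3<\alpha<5$ [HKW], and Warzel [W] determined it for stretched-Gaussian decay. For compactly supported $U$, Leschke and Warzel [LW, Eq. (14)] conjectured the magnetic counterpart of Lifshitz' formula. As reported there, [W] contains the matching lower bound on $N$, while its upper bound misses the logarithmic factor. A second conjecture in [LW] concerns Gaussian decay. We know of no proof of either conjecture, and of no determination of the tail for $\alpha\ge5$.

We settle these cases, in every dimension and for every non-zero constant field. The idea is to cut space into slabs perpendicular to the field-free directions. The ground-state energies of the slabs are independent, and they act as an effective potential for the field-free motion. For short-range impurities the slab energies are estimated by complex analysis, which replaces the enlargement of obstacles used in [E1, E2]. We do not consider the restrictions to single Landau levels that are also studied in [BHKL].

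## 2 Statement of the Result

Let the field tensor have rank $n=2m\ge2$, and put $k=d-n\ge0$. In suitable orthogonal coordinates $x=(y,z)=(x^\perp,x^\parallel)\in\mathbb C^m\times\mathbb R^k$ and in the symmetric gauge,
$$H(0)=\varepsilon_0+K-\tfrac12\Delta_z,\qquad \varepsilon_0=\tfrac12\sum_{j=1}^mB_j,\qquad B_j>0 .$$
The operator $K\ge0$ acts on $L^2(\mathbb C^m)$ and has the form $2\sum_j\|(\bar\partial_j+B_jy_j/4)f\|_2^2$. Its kernel consists of the square-integrable functions $F(y)e^{-\sum B_j|y_j|^2/4}$ with $F$ entire. The rest of its spectrum lies in $[\min_jB_j,\infty)$.

The Poisson process has concentration $\varrho>0$. We assume $0\le U\in L^1(\mathbb R^d)$, $\|U\|_1>0$, and one of the conditions
$$\lim_{|x|\to\infty}|x|^\alpha U(x)=\mu,\qquad 0<\mu<\infty,\quad\alpha>d,\tag{A}$$
$$\lim_{|x|\to\infty}|x|^{-2}\ln U(x)=-1/\sigma,\qquad 0\le\sigma<\infty .\tag{G}$$
For $\sigma=0$ the limit in (G) is $-\infty$. This includes all compactly supported $U$.

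For an open cube $\Lambda$, let $H_\Lambda$ be the Dirichlet restriction of (1.1), defined by closing its form on $C_0^\infty(\Lambda)$. Let $N_\Lambda(E)$ count its eigenvalues not exceeding $E$. The **integrated density of states** is
$$N(E):=\lim_{|\Lambda|\to\infty}\frac{\mathbb E[N_\Lambda(E)]}{|\Lambda|}=\sup_\Lambda\frac{\mathbb E[N_\Lambda(E)]}{|\Lambda|}.\tag{2.1}$$

**Remarks 2.1**

*i)* Since $\mathbb E[V_\omega(x)]=\varrho\|U\|_1$, the potential is almost surely locally integrable. The limit exists and equals the supremum by Dirichlet bracketing and magnetic translations. It is finite by the diamagnetic bound
$$\operatorname{Tr}e^{-H_\Lambda}\le(2\pi)^{-d/2}|\Lambda| .\tag{2.2}$$

*ii)* Under the usual local regularity assumptions, (2.1) agrees at continuity points with the averaged diagonal of the spectral projection used in [BHKL], see [U, HLMW]. By monotonicity, the asymptotics below hold for either definition.

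Let $v_j$ be the volume of the unit ball in $\mathbb R^j$. Let $\kappa_k$ be the lowest Dirichlet eigenvalue of $-\Delta$ on a ball of unit volume in $\mathbb R^k$. Denote by $\Phi$ the set of real, compactly supported $\phi\in H^1(\mathbb R^k)$ with $\|\phi\|_2=1$, and put
$$T(\phi):=\tfrac12\|\nabla\phi\|_2^2,\qquad g_\phi(x):=\mu\int\frac{\phi(z)^2\,dz}{|x-(0,z)|^{\alpha}},$$
$$\chi(c,\gamma):=\inf_{\phi\in\Phi}\Big\{T(\phi)+c\int_{\phi\ne0}|\phi|^{2\gamma}dz\Big\},\qquad 0\le\gamma<1 .$$

**Theorem 2.2.** *Under assumption (A),*
$$\lim_{\lambda\downarrow0}\lambda^\eta\ln N(\varepsilon_0+\lambda)=-\eta^\eta\Big(\frac{\chi}{1+\eta}\Big)^{1+\eta},\tag{2.3}$$
*where $\eta$ and $\chi$ are as follows.*

*(A1) If $k=0$ or $\alpha<d+2$, then*
$$\eta=\frac d{\alpha-d},\qquad\chi=\varrho v_d\,\Gamma(1-d/\alpha)\,\mu^{d/\alpha}.$$

*(A2) If $k\ge1$ and $\alpha=d+2$, then*
$$\eta=\frac d2,\qquad\chi=\inf_{\phi\in\Phi}\Big\{T(\phi)+\varrho\int_{\mathbb R^d}(1-e^{-g_\phi})\,dx\Big\}.$$

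*(A3) If $k\ge1$ and $\alpha>d+2$, then*
$$\eta=\frac k2+\frac n{\alpha-d},\qquad\chi=\chi(c_A,\gamma),\qquad\gamma=\frac n{\alpha-k},$$
$$c_A:=\varrho v_n\Gamma(1-\gamma)\,\mu_\perp^\gamma,\qquad\mu_\perp:=\mu\,\pi^{k/2}\,\frac{\Gamma((\alpha-k)/2)}{\Gamma(\alpha/2)} .$$

*Under assumption (G), for $d\ge3$,*
$$\lim_{\lambda\downarrow0}\frac{\lambda^{k/2}}{|\ln\lambda|^m}\ln N(\varepsilon_0+\lambda)=-c_G\Big(\frac{\kappa_k}2\Big)^{k/2},\qquad c_G:=\varrho\,\frac{\pi^m}{m!}\prod_{j=1}^m\Big(\sigma+\frac2{B_j}\Big),\tag{2.4}$$
*where $(\kappa_k/2)^{k/2}:=1$ if $k=0$.*

**Remarks 2.3**

*i)* For $d=3$ one has $\kappa_1=\pi^2$, and (2.4) becomes
$$\ln N(B/2+\lambda)\sim-\pi^2\varrho\,\Big(\sigma+\frac2B\Big)\frac{|\ln\lambda|}{\sqrt{2\lambda}} .$$
The cases $\sigma=0$ and $\sigma>0$ are the two conjectures of [LW]. For $d=2$, formula (2.4) is the result of [E1, E2, HLW], which we do not use.

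*ii)* For $k=1$, the right-hand side of (2.3) in case (A3) equals
$$-\sqrt{\frac\pi2}\;\frac{\Gamma(\eta)}{\Gamma(\eta+\frac12)}\;c_A^{\,\eta+1/2}.\tag{2.5}$$
This covers $d=3$ and $\alpha>5$, where $\eta=\frac12+\frac2{\alpha-3}$.

*iii)* Case (A1) contains the result of [BHKL] for $N$ and the isotropic case of [HKW]. In case (A3), $\eta$ lies strictly between the classical exponent $d/(\alpha-d)$ and the zero-field exponent $d/2$. Hence, for $\alpha>d+2$, the tail is classical if and only if the field has full rank. Mixed exponents also occur at zero field for anisotropic $U$ [KW]. Case (A2) parallels Ôkura's zero-field result [O].

*iv)* Always $0<\chi<\infty$. In case (A2), Jensen's inequality bounds $\chi$ below by the expression in (A1). In case (A3), $T(\phi)\le1$ bounds $\|\phi\|_q$ for some $q>2$, and Hölder's inequality then bounds $\int|\phi|^{2\gamma}$ away from zero.

## 3 Proof

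As in [P, BHKL], we study the Laplace transform
$$\widetilde N(t):=t\int_0^\infty e^{-t\lambda}N(\varepsilon_0+\lambda)\,d\lambda .$$
By de Bruijn's Tauberian theorem [BGT, Theorem 4.12.9], (2.3) is equivalent to
$$\lim_{t\to\infty}t^{-\eta/(1+\eta)}\ln\widetilde N(t)=-\chi.\tag{3.1}$$
We will repeatedly use the identities
$$\mathbb E\big[e^{-\sum_pu(p)}\big]=e^{-\varrho\int(1-e^{-u})dx},\qquad\int_{\mathbb R^j}\big(1-e^{-s|x|^{-\beta}}\big)dx=v_j\Gamma(1-j/\beta)\,s^{j/\beta},$$
valid for $u\ge0$ and $\beta>j$. Constants $C$ may depend on fixed parameters, but not on $\omega$ or on the asymptotic variable. If $k=0$, all objects referring to $z$ are omitted.

Except in case (A1), we parametrize $t$ by a length $L\to\infty$:
$$t=L^2\nu,\qquad\nu=L^kA,\qquad A=\begin{cases}r^n\ \text{ with } r=L^{2/(\alpha-d)}&\text{in cases (A2), (A3),}\\(2\ln L)^m&\text{in case (G).}\end{cases}\tag{3.2}$$
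Up to constants, $L$ and $A$ will be the length and the cross-section of the relevant impurity-free region. In cases (A2) and (A3) one has $\nu=t^{\eta/(1+\eta)}$ and $t=L^kr^{\alpha-k}$.

Let $\Lambda=D\times Z\subset\mathbb C^m\times\mathbb R^k$ be the centred cube of side $S$, and put $e(\Lambda):=\inf\operatorname{spec}H_\Lambda-\varepsilon_0\ge0$. Tile $\mathbb R^k$ by cubes $Q$ of side $\ell$. Let $V_Q$ be the potential of the impurities with $p^\parallel\in Q$. For $0<\delta<\frac12$ define the **slab energy**
$$e_Q:=\inf_\psi\int_Q\Big(\langle\psi,K\psi\rangle+\frac\delta2\|\nabla_z\psi\|^2+\langle\psi,V_Q\psi\rangle\Big)dz .$$
Norms and scalar products under the integral refer to $L^2(\mathbb C^m)$. The infimum is over $\psi\in C_0^\infty(D\times\mathbb R^k)$ with $\int_Q\|\psi\|^2dz=1$. The $e_Q$ are independent and identically distributed. For $k=0$ we set $e_Q=e(\Lambda)$.

**Basic Inequalities 3.1.** *For all $S,t,\lambda>0$, with $C$ independent of these,*
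$$N(\varepsilon_0+\lambda)\ge S^{-d}\,\mathbb P\{e(\Lambda)\le\lambda\},\qquad\widetilde N(t)\ge S^{-d}\,\mathbb E\big[e^{-te(\Lambda)}\big],\tag{3.3}$$
$$\widetilde N(t+1)\le Ce^{C(t+1)/S^2}\,\mathbb E\big[e^{-te(\Lambda)}\big].\tag{3.4}$$
*If $k\ge1$, then*
$$e(\Lambda)\ge\inf_{\phi\in\Phi\cap H_0^1(Z)}\Big\{(1-\delta)T(\phi)+\sum_Qe_Q\int_Q\phi^2\,dz\Big\}.\tag{3.5}$$

**Slab Estimates 3.2.** *Let $S=RL$, and fix $R,s,M>0$ and $\delta$.*

*In case (A3), with $\ell=r\ln L$,*
$$\limsup_{L\to\infty}\frac1{\ell^kA}\ln\mathbb E\big[e^{-s\ell^kAL^2e_Q}\big]\le-c_As^\gamma.\tag{3.6}$$

*In case (G), choose $a$ with $\int_{|x|\le a}U\,dx>0$ and fix $\ell>2a$. Then*
$$\limsup_{L\to\infty}\frac1A\ln\mathbb P\{e_Q\le M/L^2\}\le-c_G(\ell-2a)^k+\mathbf 1_{\{m=1\}}.\tag{3.7}$$

Both groups of estimates are proved in the Appendix.

### Upper bound

**Case (A1).** Take $S=t$ and $0<\epsilon<1$. For $x\in\Lambda$, let $x_0\in\mathbb Z^d$ be a nearest lattice point. If $a$ is large enough, (A) gives
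$$V_\omega(x)\ge(1-\epsilon)\mu\sum_{|p-x_0|\ge a}|p-x_0|^{-\alpha}.$$
Since $e(\Lambda)\ge\inf_\Lambda V_\omega$, summation over $x_0$ yields
$$\mathbb E\big[e^{-te(\Lambda)}\big]\le(t+2)^d\exp\big\{\varrho v_da^d-\chi\,((1-\epsilon)t)^{d/\alpha}\big\}.$$
Together with (3.4), this proves the upper bound in (3.1).

**The remaining cases.** We take $S=RL$ and show that, for every $R$,
$$\limsup_{L\to\infty}\nu^{-1}\ln\mathbb E\big[e^{-te(\Lambda)}\big]\le-\chi.\tag{3.8}$$
In case (G) we put $\chi:=\chi(c_G,0)$ if $k\ge1$, and $\chi:=c_G$ if $k=0$.

Let $\Phi_R$ consist of all $\phi\in\Phi\cap H_0^1((-R/2,R/2)^k)$ with $T(\phi)\le2\chi$. This set is compact in $L^2$, and $T$ is lower semicontinuous. Hence for every $\epsilon'>0$ there are finitely many $\phi_i\in\Phi_R$ such that each $\phi\in\Phi_R$ satisfies
$$\|\phi^2-\phi_i^2\|_1\le\epsilon'\quad\text{and}\quad T(\phi)\ge T(\phi_i)-\epsilon'\qquad\text{for some }i.\tag{3.9}$$

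**Case (A2).** For $y\in D$, let $y_0\in\mathbb Z^n$ be a nearest lattice point, and write $p=(y_0,0)+Lq$. The points $q$ form a Poisson process of concentration $\varrho\nu$. Dropping $K\ge0$ and using (A), we obtain for large $L$
$$te(\Lambda)\ge\min_{y_0}\ \inf_\phi\Big\{\nu T(\phi)+(1-\epsilon)\sum_{|q^\perp|\ge\epsilon}g_\phi(q)\Big\},$$
where $\phi\in\Phi\cap H_0^1((-R/2,R/2)^k)$. Functions outside $\Phi_R$ give at least $\nu\chi$.

For $|q^\perp|\ge\epsilon$, the function $z\mapsto|q-(0,z)|^{-\alpha}$ varies on $(-R/2,R/2)^k$ by at most a factor $C_\epsilon\ge1$. So (3.9) with $\epsilon'=\epsilon/C_\epsilon$ gives $g_\phi(q)\ge(1-\epsilon)g_{\phi_i}(q)$. By concavity of $1-e^{-u}$,
$$\mathbb E\big[e^{-te(\Lambda)}\big]\le e^{-\nu\chi}+(RL+2)^n\sum_i\exp\Big\{-\nu\Big[T(\phi_i)-\epsilon+(1-\epsilon)^2\varrho\int_{|q^\perp|\ge\epsilon}(1-e^{-g_{\phi_i}})\,dq\Big]\Big\}.$$
Uniformly on $\Phi_R$ one has $1-e^{-g_\phi(q)}\le C(1+|q|)^{-\alpha}$. The omitted region $|q^\perp|<\epsilon$ therefore contributes $o(1)$ as $\epsilon\downarrow0$, uniformly in $i$. This proves (3.8).

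**Cases (A3) and (G) with $k\ge1$.** In case (A3), put $c=c_A$ and $\ell=r\ln L$. In case (G), put $c=c_G$ and $\gamma=0$, and fix $\ell>2a$ so large that $c(\ell-2a)^k-1\ge(1-\delta)c\,\ell^k$. In both cases $\ell/L\to0$.

For $M>\chi$ let
$$X_Q:=\min\{L^2e_Q,M\},\qquad h_L(s):=-\frac1{\ell^kA}\ln\mathbb E\big[e^{-s\ell^kAX_Q}\big].$$
The function $h_L$ is non-negative and non-decreasing. For $s>0$ the Slab Estimates give
$$\liminf_{L\to\infty}h_L(s)\ge h(s):=\min\{(1-\delta)cs^\gamma,Ms\}.\tag{3.10}$$
Indeed, the event $L^2e_Q>M$ contributes at most $e^{-sM\ell^kA}$ to the expectation, and its complement is controlled by (3.6) or (3.7). We set $h(0)=0$.

Define $X(z):=X_Q$ for $z\in Q/L$. By (3.5), scaling and (3.9),
$$\mathbb E\big[e^{-te(\Lambda)}\big]\le e^{-\nu\chi}+e^{\nu(1+M)\epsilon'}\sum_ie^{-\nu(1-\delta)T(\phi_i)}\,\mathbb E\big[e^{-\nu\int X\phi_i^2}\big].\tag{3.11}$$
Let $s_L(z)$ be the mean of $\phi_i^2$ over the cube $Q/L$ containing $z$. By independence,
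$$-\nu^{-1}\ln\mathbb E\big[e^{-\nu\int X\phi_i^2}\big]=\int h_L(s_L(z))\,dz .$$
Lebesgue's differentiation theorem gives $s_L\to\phi_i^2$ almost everywhere. By (3.10), monotonicity of $h_L$, continuity of $h$ and Fatou's lemma, the lower limit of the integral is at least $\int h(\phi_i^2)$.

It remains to bound $\mathcal G(\phi):=(1-\delta)T(\phi)+\int h(\phi^2)$ below on $\Phi$. We may suppose $\mathcal G(\phi)\le\chi$. Let $s_*>0$ solve $(1-\delta)cs_*^\gamma=Ms_*$, and put $\tilde\phi:=(|\phi|-\sqrt{s_*})_+$. Then
$$M(|\phi|-\tilde\phi)^2\le h(\phi^2),\qquad(1-\delta)c\,\tilde\phi^{2\gamma}\,\mathbf 1_{\{\tilde\phi\ne0\}}\le h(\phi^2).$$
The first inequality gives $1-\sqrt{\chi/M}\le\|\tilde\phi\|_2\le1$. The second, together with $T(\tilde\phi)\le T(\phi)$ and $\gamma<1$, gives
$$\mathcal G(\phi)\ge(1-\delta)\|\tilde\phi\|_2^2\,\chi\ge(1-\delta)\big(1-\sqrt{\chi/M}\big)^2\chi .$$
Insert this into (3.11). Letting $L\to\infty$, $\epsilon'\downarrow0$, $M\to\infty$ and $\delta\downarrow0$, in this order, proves (3.8).

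**Case (G) with $k=0$.** Here $m\ge2$, and
$$\mathbb E\big[e^{-te(\Lambda)}\big]\le\mathbb P\{e(\Lambda)\le c_G/L^2\}+e^{-c_GA}.$$
So (3.8) follows directly from (3.7).

**Conclusion.** Combining (3.8) with (3.4) and letting $R\to\infty$ gives
$$\limsup_{L\to\infty}\nu^{-1}\ln\widetilde N(t+1)\le-\chi .$$
In cases (A2) and (A3) this is the upper bound in (3.1).

In case (G), use $N(\varepsilon_0+\lambda)\le e^{(t+1)\lambda}\widetilde N(t+1)$ with $L^2=\tau/\lambda$, where $\tau>0$ is fixed. The upper limit of the expression in (2.4) is then at most $-\tau^{k/2}(\chi-\tau)$. For $k=0$, let $\tau\downarrow0$. For $k\ge1$, the Faber–Krahn inequality $|\{\phi\ne0\}|\ge(\kappa_k/2T(\phi))^{k/2}$ shows that
$$\chi\ge\min_{\tau>0}\big\{\tau+c_G(\kappa_k/2\tau)^{k/2}\big\}.$$
The minimizing $\tau$ gives the upper bound in (2.4). ∎

### Lower bound

We use product trial functions, as in [W, HKW]. Cut off $e^{-\sum B_j|y_j|^2/4}$ smoothly between the radii $s/2$ and $s$, and normalize. For $s\ge1$ the resulting function $f_s$ satisfies
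$$\langle f_s,Kf_s\rangle\le Ce^{-s^2/C},\qquad|f_s(y)|^2\le Ce^{-\sum B_j|y_j|^2/2}.\tag{3.12}$$
For a trial function $\psi$, put $U_\psi(p):=\int U(x-p)|\psi(x)|^2dx$.

**Algebraic decay.** Let $\phi\in\Phi$ be smooth and supported in $|z|\le R$. Take $\psi(y,z)=f_{\ln t}(y)L^{-k/2}\phi(z/L)$. The Rayleigh–Ritz principle and (3.3) with $S=t$ yield
$$\ln\widetilde N(t)\ge-\frac t{L^2}T(\phi)-\varrho\int\big(1-e^{-tU_\psi(p)}\big)dp-O(\ln t).\tag{3.13}$$

In case (A1), put $r=t^{1/\alpha}$. If $k\ge1$, choose $L$ with $r^{\alpha-d}\ll L^2\ll r^2$. The first term in (3.13) is then $o(r^d)$, and $\psi$ is supported in a ball of radius $o(r)$. Hence $tU_\psi(rx)\to\mu|x|^{-\alpha}$ for $x\ne0$, with the bound $C|x|^{-\alpha}$ for $|x|\ge1$. Dominated convergence gives the lower bound in (3.1).

In cases (A2) and (A3), use (3.2) and substitute $p=(ry,Lz)$, which has Jacobian $\nu$. For $y\ne0$,
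$$tU_\psi(ry,Lz)=(1+o(1))\,\mu\int_{\mathbb R^k}\frac{\phi(z+ru/L)^2}{(|y|^2+|u|^2)^{\alpha/2}}\,du .$$
In case (A2) one has $r=L$, and this tends to $g_\phi(y,z)$. In case (A3) one has $r/L\to0$, and it tends to $\mu_\perp|y|^{k-\alpha}\phi(z)^2$.

For large $t$, the left-hand side is at most $C|y|^{k-\alpha}$ if $|y|\ge1$. If $|z|\ge2R$, it is at most
$$Ct\,(r|y|+L|z|)^{-\alpha}\le C|z|^{-k}(|y|+|z|)^{k-\alpha}.$$
Since $\alpha>d$, these bounds provide an integrable majorant for $1-e^{-tU_\psi}$. Thus $\liminf\nu^{-1}\ln\widetilde N(t)$ is at least minus the value at $\phi$ of the functional defining $\chi$. Both functionals converge under mollification of any $\phi\in\Phi$, so smooth $\phi$ suffice to approach the infimum. This completes the proof of (3.1).

**Case (G).** Fix $0<\epsilon<1$ and $\sigma''>\sigma$, and put $s_j=\sigma''+2/B_j$. Let $\phi$ be the Dirichlet ground state of the centred ball $Z_0\subset\mathbb R^k$ of volume $(\kappa_k/(2(1-\epsilon)\lambda))^{k/2}$, so that $T(\phi)=(1-\epsilon)\lambda$. Take $\psi=f_{|\ln\lambda|}\otimes\phi$ and
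$$O:=\Big\{(y,z):\ \sum_j|y_j|^2/s_j\le(1+\epsilon)|\ln\lambda|,\quad\operatorname{dist}(z,Z_0)\le|\ln\lambda|\Big\}.$$
Outside a bounded set, $U(x)\le e^{-|x|^2/\sigma''}$. So (3.12) and Gaussian convolution give $\int U_\psi(y,z)\,dz\le Ce^{-\sum|y_j|^2/s_j}$. Therefore
$$\int_{O^c}U_\psi\,dp\le C|\ln\lambda|^{m-1}\lambda^{1+\epsilon}+\int_{|x|\ge|\ln\lambda|}U\,dx=o(\lambda).$$
By Markov's inequality, for small $\lambda$ we have $\sum_{p\notin O}U_\psi(p)\le\epsilon\lambda/2$ with probability at least $\frac12$. Independently, $O$ is free of impurities with probability $e^{-\varrho|O|}$.

If both events occur, then $e(\Lambda)\le\lambda$ for $S=1/\lambda$. Now (3.3) gives $N(\varepsilon_0+\lambda)\ge\frac12\lambda^de^{-\varrho|O|}$, where
$$|O|\sim v_n\,\big((1+\epsilon)|\ln\lambda|\big)^m\,|Z_0|\prod_js_j .$$
The factor $\lambda^d$ is negligible because $k\ge1$ or $m\ge2$. Letting $\epsilon\downarrow0$ and $\sigma''\downarrow\sigma$ completes the proof of (2.4). ∎

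### The constant (2.5)

We use an argument of Sz.-Nagy [N]. Let $k=1$ and $c=c_A$, so that $1/(1-\gamma)=\eta+\frac12$. For $\tau>0$ put $u_\tau=(c/\tau)^{1/(2-2\gamma)}$ and
$$I(\tau):=2\int_0^{u_\tau}\sqrt{2(cu^{2\gamma}-\tau u^2)}\,du=\Xi\,\tau^{-\eta}.$$
The substitution $u=u_\tau\cos^{\eta+1/2}\vartheta$ shows that $-\Xi$ is the number (2.5).

Given $\phi\in\Phi$, which we may take non-negative, choose $\tau$ with $u_\tau=\max\phi$. Then
$$T(\phi)+c\int\phi^{2\gamma}dz\ \ge\ \tau+\int|\phi'|\sqrt{2(c\phi^{2\gamma}-\tau\phi^2)}\,dz\ \ge\ \tau+I(\tau).$$
One arch of $\phi(z)=u_\tau\cos^{\eta+1/2}((1-\gamma)\sqrt{2\tau}\,z)$ satisfies $|\phi'|^2=2(c\phi^{2\gamma}-\tau\phi^2)$, and hence $\|\phi\|_2^2=-I'(\tau)$. At the minimizer of $\tau+I(\tau)$ this function is normalized and gives equality throughout.

Thus $\chi=\min_\tau(\tau+\Xi\tau^{-\eta})$, which is equivalent to $\Xi=\eta^\eta(\chi/(1+\eta))^{1+\eta}$. ∎

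## Appendix: Proofs of the Basic Inequalities and the Slab Estimates

### Proof of (3.3)–(3.5)

The first inequality in (3.3) follows from (2.1), and the second by integration.

For (3.4), choose a real $\theta\in C_0^\infty((-\frac12,\frac12)^d)$ with $\sum_{j\in\mathbb Z^d}\theta(x-j/2)^2=1$, and put $\theta_j(x)=\theta(x/S-j/2)$. The map $\psi\mapsto(\theta_j\psi)_j$ is an isometry. By the IMS localization formula, it raises the quadratic form by at most $CS^{-2}\|\psi\|_2^2$. For any cube $\Lambda'$, the min-max principle therefore gives
$$N_{\Lambda'}(E)\le\sum_jN_{\Lambda+Sj/2}(E+C/S^2),$$
where the sum is over the translates meeting $\Lambda'$. Taking expectations and enlarging $\Lambda'$ yields $N(E)\le(2/S)^d\,\mathbb E[N_\Lambda(E+C/S^2)]$. Consequently
$$\widetilde N(t+1)\le(2/S)^de^{C(t+1)/S^2}\,\mathbb E\big[e^{-te(\Lambda)}\operatorname{Tr}e^{-(H_\Lambda-\varepsilon_0)}\big],$$
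and (2.2) gives (3.4).

For $\psi\in C_0^\infty(\Lambda)$, the inequality $V_\omega\ge V_Q$ shows that the form of $H_\Lambda-\varepsilon_0$ is at least
$$\frac{1-\delta}2\|\nabla_z\psi\|_2^2+\sum_Qe_Q\int_{\mathbb C^m\times Q}|\psi|^2dx .$$
Minimizing in $z$ for each fixed $y$ proves (3.5). ∎

### Proof of (3.6)

We may take $Q=[0,\ell]^k$. Fix $0<\epsilon<1$. For $y\in D$ with nearest lattice point $y_0\in\mathbb Z^n$, and for large $L$, assumption (A) gives
$$V_Q(y,z)\ge W(z):=(1-\epsilon)\mu\sum_{p^\parallel\in Q,\ |p^\perp-y_0|\ge\epsilon r}|p-(y_0,z)|^{-\alpha}.$$
Let $\overline W$ be the mean of $W$ over $Q$. Each summand varies on $Q$ by at most the factor $C_L=(1+\sqrt k\,\epsilon^{-1}\ln L)^\alpha$, so $W\le C_L\overline W$ on $Q$.

Split $\varphi\in H^1(Q)$ into its mean $\bar\varphi$ and a remainder $\varphi_1$. Use $|\varphi|^2\ge(1-\epsilon)|\bar\varphi|^2-\epsilon^{-1}|\varphi_1|^2$ and Poincaré's inequality to get
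$$\int_Q\Big(\frac\delta2|\nabla\varphi|^2+W|\varphi|^2\Big)dz\ge(1-\epsilon)\overline W\|\bar\varphi\|_2^2+\Big(\frac{\delta\pi^2}{2\ell^2}-\frac{C_L\overline W}\epsilon\Big)\|\varphi_1\|_2^2 .$$
The right-hand side is at least $(1-\epsilon)\overline W\|\varphi\|_2^2$ provided that
$$\overline W\le W_*:=\frac{\delta\pi^2}{2\ell^2(1+C_L/\epsilon)} .$$
If this fails, apply the same argument to the smaller potential $(W_*/\overline W)W$. Dropping $K$, we conclude that
$$e_Q\ge(1-\epsilon)\min_{y_0}\min\{\overline W,W_*\}.$$

Since $L/r$ is a positive power of $L$, we have $L^2W_*\to\infty$. Moreover, the number of points $y_0$ is at most $(RL+2)^n=e^{o(\ell^kA)}$. It therefore suffices to treat $(1-\epsilon)\overline W$ for a single $y_0$.

Put $J=\ln L$ and note that $AL^2=r^{\alpha-k}$. The substitution $p=(y_0+ry,\ell u)$ gives
$$-\frac{\ln\mathbb E\big[e^{-(1-\epsilon)s\ell^kAL^2\overline W}\big]}{\ell^kA}=\varrho\int_{[0,1]^k}\!du\int_{|y|\ge\epsilon}\!dy\,\Big(1-\exp\Big\{-\int_{[0,J]^k}\frac{(1-\epsilon)^2s\mu\,dz}{(|y|^2+|z-Ju|^2)^{\alpha/2}}\Big\}\Big).$$
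For $u\in(0,1)^k$ the innermost integral tends to $(1-\epsilon)^2s\mu_\perp|y|^{k-\alpha}$. By Fatou's lemma, the lower limit of the right-hand side is at least $c_A((1-\epsilon)^2s)^\gamma-\varrho v_n\epsilon^n$. Let $\epsilon\downarrow0$. ∎

### Proof of (3.7)

We need two classical results.

- **Remez inequality** [BG]. Let $\Sigma$ be a subset of positive measure of a convex body $\mathcal B\subset\mathbb R^n$. Every real polynomial $P$ of degree at most $j$ satisfies $\sup_{\mathcal B}|P|\le(4n|\mathcal B|/|\Sigma|)^j\sup_\Sigma|P|$.
- **Talenti's comparison theorem** [T], combined with the maximum principle. If $\Omega\subset\mathbb R^n$ is bounded and open, $u\in H_0^1(\Omega)$ and $-\Delta u\le2n$, then $u\le(|\Omega|/v_n)^{2/n}$.

Put $\xi=M/L^2$, so that $|\ln\xi|^m\sim A$. Fix $\beta>0$, $0<\epsilon<\frac12$ and a large length $H$. Fix also $\sigma'\in(0,\sigma)$ if $\sigma>0$, and put $\sigma'=0$ otherwise. We show that, for small $\xi$, the event $e_Q\le\xi$ forces a large impurity-free union of cubes of diameter $H$. All smallness thresholds for $\xi$ below are non-random.

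*Step 1: Projection onto the lowest Landau level.* Choose a normalized $\psi$ whose slab form is at most $2\xi$. With Neumann conditions on $Q$, the kernel of $K-\frac\delta2\Delta_z$ consists of the $z$-independent functions in $\ker K$. The spectral gap above it does not depend on $L$. Hence
$$\psi(y,z)=f(y)+\psi_1(y,z),\qquad f\in\ker K,\qquad\|\psi_1\|^2_{L^2(\mathbb C^m\times Q)}\le C\xi .$$
Put $\overline V(y):=\int_Q\min\{V_Q(y,z),1\}\,dz$. From $|f|^2\le2|\psi|^2+2|\psi_1|^2$ we get $\int(\overline V+\xi)|f|^2dy\le C\xi$. Since $\psi$ is supported over $D$, we also have $\int_D|f|^2dy\ge1/C$ for small $\xi$.

*Step 2: Localization.* We localize with a Gaussian at the price of a slightly larger field, a device taken from [E1, E2]. There is a point $y_0\in D$ with
$$0<\int(\overline V+\xi)|f|^2e^{-\beta|y-y_0|^2/2}dy\le C\xi\,|f(y_0)|^2 .$$
Otherwise, integration over $y_0\in D$ would contradict Step 1 for large $C$. Define
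$$w(y):=|f(y)|^2e^{-\beta|y-y_0|^2}/|f(y_0)|^2,\qquad b_j:=B_j/2+\beta .$$
The function $w$, and each of its translates, has the form $|F(y)|^2e^{-\sum b_j|y_j|^2}$ with $F$ entire. The mean-value inequality for $|F|^2$ therefore gives
$$w(y)\le C\int_{|y'-y|\le1}w(y')\,dy'.\tag{A.1}$$
By the choice of $y_0$, we have $\int w\,e^{\beta|y-y_0|^2/2}dy\le C$. Altogether,
$$w(y_0)=1,\qquad w(y)\le Ce^{-\beta|y-y_0|^2/4},\qquad\int\overline Vw\,dy\le C\xi .\tag{A.2}$$

Put $g:=w$ if $\sigma=0$, and $g(y):=\int w(y')e^{-|y-y'|^2/\sigma'}dy'$ if $\sigma>0$. By (A.1) and (A.2),
$$g(y_0)\ge1/C,\qquad g(y)\le Ce^{-|y-y_0|^2/(\sigma'+4/\beta)} .\tag{A.3}$$

*Step 3: Smallness near impurities.* Consider the impurities $p$ for which $p^\parallel$ lies in the cube of side $\ell-2a$ concentric with $Q$. Their projections $q=p^\perp$ form a Poisson process $\mathcal P$ in $\mathbb C^m$ of concentration $\varrho(\ell-2a)^k$. We claim that, for small $\xi$,
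$$g(y)\le\xi^{1-2\epsilon}\qquad\text{whenever }\operatorname{dist}(y,\mathcal P)\le H .\tag{A.4}$$

The function $y\mapsto\int_{|z|\le a}\min\{U(y,z),1\}\,dz$ is bounded away from zero on some bounded set $\Sigma$ of positive measure. Take $H$ so large that $\Sigma$ lies in the centred closed ball $\mathcal B_H$ of radius $H$. For $q\in\mathcal P$, write $w(q+y)=|F(y)|^2e^{-\sum b_j|y_j|^2}$. By (A.2),
$$\|F\|_{L^2(\Sigma)}\le C\sqrt\xi,\qquad\sup_{\mathcal B_{H'}}|F|\le C_{H'}\quad\text{for each }H'\ge2H .$$

We combine Taylor approximation with the Remez inequality, in the spirit of Kovrijkine [K]. Let $P$ be the Taylor polynomial of $F$ of degree $j\ge1$ at the origin. Cauchy's estimates on complex lines give $|F-P|\le C_{H'}(H/H')^j$ on $\mathcal B_H$. Apply the Remez inequality to $|P|^2$ on the part of $\Sigma$ where $|P|^2$ is at most twice its mean. That part has measure at least $|\Sigma|/2$, so
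$$\sup_{\mathcal B_H}|P|\le C_1^j\|P\|_{L^2(\Sigma)},$$
with $C_1>1$ depending only on $\Sigma$ and $H$. Thus
$$\sup_{\mathcal B_H}|F|\le C\,C_1^j\big(\sqrt\xi+(H/H')^j\big).$$
Fix $H'$ with $\ln C_1/\ln(H'/H)<\epsilon$, and choose $j=\lceil|\ln\xi|/(2\ln(H'/H))\rceil$. For small $\xi$ we obtain $w\le\xi^{1-\epsilon}$ on $q+\mathcal B_H$. This proves (A.4) if $\sigma=0$.

If $\sigma>0$, take $H$ so large that also $U(x)\ge e^{-|x|^2/\sigma'}$ for $|x|\ge H$. Then $e^{-|y-q|^2/\sigma'}\le C\overline V(y)$ for $|y-q|\ge H$. Splitting the integral for $g(q)$ at $|y-q|=H$ gives $g(q)\le C\xi^{1-\epsilon}$. For $|y'-q|\le H$, Hölder's inequality and the boundedness of $w$ now yield
$$g(y')\le g(q)^{1-\epsilon}\Big(\int w(y)\,e^{-|y-q|^2/\sigma'+2H|y-q|/(\epsilon\sigma')}dy\Big)^\epsilon\le C\xi^{(1-\epsilon)^2}.$$
This proves (A.4) for $\sigma>0$.

*Step 4: Volume of a superlevel set.* Put $s_j=\sigma'+1/b_j$ and $\Omega=\{g>\xi^{1-2\epsilon}\}$. By (A.3), $\Omega$ is bounded and contains $y_0$ for small $\xi$. We claim that
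$$|\Omega|\ge v_n\big((1-2\epsilon)|\ln\xi|-C\big)^m\prod_js_j .\tag{A.5}$$
For $\sigma=0$ this is a form of the level-set inequality of Nicola and Tilli [NT]. The torsion function, which underlies our derivation, was linked to the magnetic problem in [E1].

Write $g(y)=G(y)e^{-\sum|y_j|^2/s_j}$. If $\sigma=0$, then $G=|F|^2$ with $F$ entire. If $\sigma>0$, completing the square gives
$$G(y)=\int\big|F(y'+\Theta y)\big|^2e^{-\sum(b_j+1/\sigma')|y_j'|^2}dy',\qquad(\Theta y)_j:=\frac{y_j}{1+b_j\sigma'} .$$
In both cases $G=\|\mathbf F\|^2$ for a holomorphic function $\mathbf F$ with values in a Hilbert space. Wherever $G>0$, the Cauchy–Schwarz inequality gives
$$\partial_j\bar\partial_j\ln G=\frac{\|\mathbf F\|^2\|\partial_j\mathbf F\|^2-|\langle\mathbf F,\partial_j\mathbf F\rangle|^2}{\|\mathbf F\|^4}\ge0 .$$
In the coordinates $y_j/\sqrt{s_j}$, the function $u=\ln(g/\xi^{1-2\epsilon})$ therefore satisfies $-\Delta u\le4m=2n$. It is smooth near $\overline\Omega$ and vanishes on $\partial\Omega$. By (A.3), $u(y_0)\ge(1-2\epsilon)|\ln\xi|-C$. Talenti's theorem now gives (A.5).

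*Step 5: Counting.* Tile $\mathbb C^m$ by a fixed grid of cubes of diameter $H$, and let $\Omega^+$ be the union of those meeting $\Omega$. By (A.4), $\Omega^+$ contains no point of $\mathcal P$. Its volume is at least the right-hand side of (A.5).

By (A.3), for small $\xi$ the set $\Omega^+$ lies in a ball of radius $2\sqrt{(\sigma'+4/\beta)|\ln\xi|}$ about a point of $\mathbb Z^n$ nearest to $y_0$. There are at most $(RL+2)^n=\xi^{-m+o(1)}$ such centres. Each ball contains at most $C_2H^{-n}|\ln\xi|^m$ cubes, with $C_2$ independent of $H$.

Summing the Poisson void probabilities over all possible sets $\Omega^+$, we find
$$\limsup_{L\to\infty}\frac{\ln\mathbb P\{e_Q\le\xi\}}{|\ln\xi|^m}\le\mathbf 1_{\{m=1\}}+\frac{C_2\ln2}{H^n}-\varrho(\ell-2a)^kv_n(1-2\epsilon)^m\prod_js_j .$$
Let first $H\to\infty$, and then $\epsilon\downarrow0$, $\beta\downarrow0$ and $\sigma'\to\sigma$. Since $v_n=\pi^m/m!$ and $s_j\to\sigma+2/B_j$, this is (3.7). ∎

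## References

[BG] Yu. A. Brudnyi, M. I. Ganzburg, On an extremal problem for polynomials in $n$ variables, *Math. USSR Izv.* **7** (1973) 345–356.

[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[BHKL] K. Broderix, D. Hundertmark, W. Kirsch, H. Leschke, The fate of Lifshits tails in magnetic fields, *J. Stat. Phys.* **80** (1995) 1–22.

[DV] M. D. Donsker, S. R. S. Varadhan, Asymptotics for the Wiener sausage, *Commun. Pure Appl. Math.* **28** (1975) 525–565.

[E1] L. Erdős, Lifschitz tail in a magnetic field: the nonclassical regime, *Probab. Theory Relat. Fields* **112** (1998) 321–371.

[E2] L. Erdős, Lifschitz tail in a magnetic field: coexistence of classical and quantum behavior in the borderline case, *Probab. Theory Relat. Fields* **121** (2001) 219–236.

[HKW] D. Hundertmark, W. Kirsch, S. Warzel, Classical magnetic Lifshits tails in three space dimensions: impurity potentials with slow anisotropic decay, *Markov Process. Relat. Fields* **9** (2003) 651–660.

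[HLMW] T. Hupfer, H. Leschke, P. Müller, S. Warzel, Existence and uniqueness of the integrated density of states for Schrödinger operators with magnetic fields and unbounded random potentials, *Rev. Math. Phys.* **13** (2001) 1547–1581.

[HLW] T. Hupfer, H. Leschke, S. Warzel, Poissonian obstacles with Gaussian walls discriminate between classical and quantum Lifshits tailing in magnetic fields, *J. Stat. Phys.* **97** (1999) 725–750. See also arXiv:math-ph/9910034.

[K] O. Kovrijkine, Some results related to the Logvinenko–Sereda theorem, *Proc. Amer. Math. Soc.* **129** (2001) 3037–3047.

[KW] W. Kirsch, S. Warzel, Lifshits tails caused by anisotropic decay: the emergence of a quantum-classical regime, arXiv:math-ph/0310033.

[LMW] H. Leschke, P. Müller, S. Warzel, A survey of rigorous results on random Schrödinger operators for amorphous solids, arXiv:cond-mat/0210708.

[LW] H. Leschke, S. Warzel, Quantum-classical transitions in Lifshitz tails with magnetic fields, *Phys. Rev. Lett.* **92** (2004) 086402. Equation numbers refer to arXiv:cond-mat/0310389.

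[N] B. Sz.-Nagy, Über Integralungleichungen zwischen einer Funktion und ihrer Ableitung, *Acta Sci. Math. (Szeged)* **10** (1941) 64–74.

[NT] F. Nicola, P. Tilli, The Faber–Krahn inequality for the short-time Fourier transform, *Invent. Math.* **230** (2022) 1–30.

[O] H. Ôkura, An asymptotic property of a certain Brownian motion expectation for large time, *Proc. Japan Acad. Ser. A* **57** (1981) 155–159.

[P] L. A. Pastur, Behavior of some Wiener integrals as $t\to\infty$ and the density of states of Schrödinger equations with random potential, *Theor. Math. Phys.* **32** (1977) 615–620.

[PF] L. Pastur, A. Figotin, *Spectra of Random and Almost-Periodic Operators*, Springer, 1992.

[T] G. Talenti, Elliptic equations and rearrangements, *Ann. Scuola Norm. Sup. Pisa* (4) **3** (1976) 697–718.

[U] N. Ueki, On spectra of random Schrödinger operators with magnetic fields, *Osaka J. Math.* **31** (1994) 177–187.

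[W] S. Warzel, *On Lifshits Tails in Magnetic Fields*, Logos, Berlin, 2001.
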